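\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathfrak M}

\title{\bf A short proof of the B\'enilan--Brezis theorem\\ for measure valued absorption potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} Saintier and V\'eron proved that the Dirichlet problem for $-\Delta u+g(u)\sigma=\mu$ is solvable for every bounded measure $\mu$ when $\sigma(B_r)\le cr^\theta$ with $\theta>N-\frac N{N-1}$ and $g$ is a subcritical absorption, with uniqueness if $g$ is nondecreasing. We prove this theorem from one estimate on the Green kernel, the minimum principle and one fixed point, without passing through approximate solutions. The proof covers the larger range $\theta>N-2$, which is optimal. It also gives existence results in the plane and for supercritical nonlinearities.}

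\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded $C^2$ domain of $\R^N$, $N\ge2$, and put $\rho(x)=\mathrm{dist}(x,\partial\Omega)$. We are given a function $g\in C(\R)$ and a number $r_0\ge0$ such that
\begin{equation}\label{sign}
rg(r)\ge0\qquad\text{whenever }|r|\ge r_0,
\end{equation}
together with a Radon measure $\sigma\ge0$ on $\Omega$ subject to the Morrey condition
\begin{equation}\label{morrey}
\sigma(B_r(x))\le cr^\theta\qquad\text{for }x\in\Omega,\ r>0.
\end{equation}
For a bounded signed measure $\mu$ we look for solutions of
\begin{equation}\label{P}
-\Delta u+g(u)\sigma=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
As in \cite{SV}, $u\in L^1(\Omega)$ is a {\it very weak solution} when $\rho g(u)\in L^1_\sigma(\Omega)$ and
\begin{equation}\label{weak}
-\int_\Omega u\Delta\zeta\,dx+\int_\Omega g(u)\zeta\,d\sigma=\int_\Omega\zeta\,d\mu
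\end{equation}
for every $\zeta\in W^{1,\infty}_0(\Omega)$ with bounded Laplacian. Since $\sigma$ may be singular, $u$ is identified with its precise representative: for $\sigma$-almost every $x$, $u(x)$ is the finite limit, as $r\to0$, of the means of $u$ over $B_r(x)$.

\smallskip

For $\sigma=dx$, B\'enilan and Brezis \cite{BB} found an integral condition on $g$ under which \eqref{P} can be solved for every $\mu$, and V\'azquez \cite{Va} treated exponential growth in the plane. The extension to measures satisfying \eqref{morrey} is due to Saintier and V\'eron \cite{SV}. They mollify $\mu$, solve the regularized problem by minimization with the help of trace embeddings, and bound the solutions by inequalities of Kato type. They then obtain convergence outside a set of zero $W^{1,q}$-capacity, $q<\frac N{N-1}$, and conclude with Vitali's theorem. The exceptional set has to be $\sigma$-negligible, which leads to their assumption $\theta>N-\frac N{N-1}$. Their uniqueness proof relies on Kato's inequality for measures and on boundary traces.

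\smallskip

Our purpose is to give a direct proof which needs none of these tools. We write $G$ for the Green function of $\Omega$, $\G[\nu]=\int_\Omega G(\cdot,y)\,d\nu(y)$, and
\[
\bar g(t)=\max_{|r|\le t}|g(r)|,\qquad t\ge0.
\]
The main result is the following.

\begin{thm}\label{A}
Let $N>2$ and $N-2<\theta\le N$. Assume \eqref{sign}, \eqref{morrey} and
\begin{equation}\label{sub}
\int_1^\infty\bar g(t)\,t^{-1-\frac\theta{N-2}}\,dt<\infty.
\end{equation}
Then for every bounded measure $\mu$, problem \eqref{P} has a very weak solution $u$ such that $u$ and $g(u)$ belong to $L^1_\sigma(\Omega)$ and
\begin{equation}\label{bounds}
-r_0-\G[\mu^-]\le u\le r_0+\G[\mu^+].
\end{equation}
If $g$ is nondecreasing, there is no other very weak solution.
\end{thm}

This contains \cite[Theorem B]{SV}. Indeed $N-\frac N{N-1}>N-2$, and the integral condition is imposed there on a nondecreasing function $\tilde g$ with $|g(r)|\le\tilde g(|r|)$ for $|r|\ge r_0$, so that $\bar g\le\bar g(r_0)+\tilde g$ on $[r_0,\infty)$. Theorem \ref{A} fails for $\theta=N-2$; see the end of Section 3.

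\medskip

Two further results follow from the same argument. The first concerns the plane.

\begin{thm}\label{B}
Let $N=2$, $0<\theta\le2$ and $m>0$. Assume \eqref{sign}, \eqref{morrey} and
\[
\int_0^\infty\bar g(t)\,e^{-2\pi\theta t/m}\,dt<\infty.
\]
Then \eqref{P} has a very weak solution whenever $|\mu|(\Omega)\le m$.
\end{thm}

Thus if $\bar g$ has finite exponential order of growth $a$, it suffices that $a|\mu|(\Omega)<2\pi\theta$. This gives \cite[Theorem C]{SV} with an explicit constant. In the second result the growth of $g$ is arbitrary and the restriction falls on $\mu$.

\begin{thm}\label{C}
Let $N\ge2$ and assume \eqref{morrey} with $N-2<\theta\le N$. Let $g\in C(\R)$ be nondecreasing with $g(0)=0$. If $\mu$ is a bounded measure and both functions $\rho g(\pm\G[|\mu|])$ belong to $L^1_\sigma(\Omega)$, then \eqref{P} has exactly one very weak solution.
\end{thm}

For $\theta>N-\frac N{N-1}$ this is \cite[Theorem D(I)]{SV}, where only the sign $+$ is displayed but the proof uses both. We do not treat the remaining results of \cite{SV}.

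\medskip

The idea is to take as unknown the density $g(u)$, rather than $u$. We truncate $u$ at the variable height $W=r_0+\G[|\mu|]$, so that all densities under consideration are dominated by one integrable function. Weak convergence of such densities implies pointwise convergence of their potentials. A fixed point therefore exists without any compact embedding or capacity. The domination principle then shows that the truncation is inactive, and it also yields uniqueness.

These ingredients have a long history. Truncating between barriers and applying Schauder's theorem is the method of Cl\'ement and Sweers \cite{CS} and of Montenegro and Ponce \cite{MP}; see also Marcus \cite{Ma}. In \cite{MP,Ma}, where $\sigma=dx$, it is combined with compactness from elliptic regularity and with Kato's inequality. Klimsiak \cite{Kl} extended it to Dirichlet operators by probabilistic potential theory. Closest to our approach is the work of Baalal and Hansen \cite{BaH} and of Bogdan and Hansen \cite{BoH} on equations $Lu=\varphi(\cdot,u)\sigma$ in balayage spaces. In \cite{BoH} Schauder's theorem and the domination principle are used together, for positive solutions and increasing nonlinearities. That paper also announces a sequel on signed data and nonmonotone nonlinearities, which we have not seen and which may overlap with Proposition \ref{exist}. Lemma \ref{dom} is a case of the classical Maria--Frostman domination principle, with its usual proof (see \cite{La}), and the passage from weak to pointwise convergence is a standard device for integral operators (see \cite{KZ}). Level set estimates like \eqref{level} appear in \cite{SV} with a longer proof. All the steps are proved below from the textbook facts listed in Section 2.

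\section{Preliminaries}

From now on \eqref{sign} and \eqref{morrey} hold with $N-2<\theta\le N$; in particular $\sigma$ is finite. If $N>2$ we put $p=\frac\theta{N-2}>1$. The letter $c$ stands for various positive constants, and $\M_\rho(\Omega)$ is the set of Radon measures $\nu$ with $\int_\Omega\rho\,d|\nu|<\infty$.

We use four classical facts about the Laplacian; see \cite[Chapters 3, 4 and 6]{AG} and \cite[Chapter 1]{MV}.
\begin{itemize}
\item[(G1)] $G$ is symmetric. For $y\in\Omega$, the function $G(\cdot,y):\overline\Omega\to[0,\infty]$ is continuous and vanishes on $\partial\Omega$. Moreover $G(x,y)\le c|x-y|^{2-N}$ if $N>2$, and $G(x,y)\le\frac1{2\pi}\ln\frac{\mathrm{diam}\,\Omega}{|x-y|}$ if $N=2$.
\item[(G2)] If $\nu\in\M_\rho(\Omega)$, then $\G[\nu]$ is the unique $v\in L^1(\Omega)$ such that $-\int_\Omega v\Delta\zeta\,dx=\int_\Omega\zeta\,d\nu$ for all $\zeta$ as in \eqref{weak}.
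\item[(G3)] If $0\le\nu\in\M_\rho(\Omega)$, then $\G[\nu]$ is superharmonic in $\Omega$ and harmonic outside the support of $\nu$. In particular it is lower semicontinuous, and its value at every point is the limit of its means over small balls centered there.
\item[(G4)] (Minimum principle.) A superharmonic function on a bounded open set is nonnegative if its lower limit at each boundary point is nonnegative.
\end{itemize}
We also use the Schauder--Tychonoff theorem \cite[Theorem 5.28]{Ru}: a continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point.

\subsection{Truncation of the Green kernel}

The Morrey condition enters only through the quantity
\[
\epsilon(t)=\sup_{y\in\Omega}\int_\Omega(G(x,y)-t)^+\,d\sigma(x)=\sup_{y\in\Omega}\int_t^\infty\sigma(\{G(\cdot,y)>\tau\})\,d\tau,\qquad t>0.
\]
By (G1), the set $\{G(\cdot,y)>\tau\}$ lies in a ball centered at $y$, of radius $c\tau^{-1/(N-2)}$ if $N>2$ and $ce^{-2\pi\tau}$ if $N=2$. Hence \eqref{morrey} gives
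\begin{equation}\label{eps}
\epsilon(t)\le ct^{1-p}\quad\text{if }N>2,\qquad\epsilon(t)\le ce^{-2\pi\theta t}\quad\text{if }N=2.
\end{equation}

\begin{lemma}\label{green}
{\rm(i)} If $f$ is a bounded Borel function, then $\G[f\sigma]$ is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$.

\noindent{\rm(ii)} If $\nu\ge0$ has mass at most $m>0$, then
\begin{equation}\label{level}
\sigma(\{\G[\nu]>m(t+s)\})\le\frac{\epsilon(t)}s\qquad\text{for all }s,t>0.
\end{equation}
{\rm(iii)} If $0\le\nu\in\M_\rho(\Omega)$, then $\G[\nu]$ is finite $\sigma$-almost everywhere.
\end{lemma}

\begin{proof}
(i) By (G1) and dominated convergence, $\int_\Omega\min\{G(\cdot,y),t\}f(y)\,d\sigma(y)$ is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$. Since $G$ is symmetric, this function differs from $\G[f\sigma]$ by at most $\epsilon(t)\sup|f|$, which tends to $0$ as $t\to\infty$.

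(ii) We have $\G[\nu]\le mt+\int_\Omega(G(\cdot,y)-t)^+\,d\nu(y)$. By Tonelli's theorem the last term has $\sigma$-integral at most $m\epsilon(t)$. Apply Chebyshev's inequality.

(iii) Let $B$ be an open ball with $\overline B\subset\Omega$. Then $\G[\chi_B\nu]$ is finite $\sigma$-almost everywhere by (ii), while $\G[\chi_{\Omega\setminus B}\nu]$ is harmonic, hence finite, in $B$. Countably many such balls cover $\Omega$.
\end{proof}

\begin{remark}
By (G2), a function satisfying \eqref{weak} is Lebesgue almost everywhere the potential of a measure in $\M_\rho(\Omega)$. By (G3) and (iii), its means have a finite limit $\sigma$-almost everywhere. So the convention after \eqref{weak} only selects a representative.
\end{remark}

\subsection{The domination principle}

\begin{lemma}\label{dom}
Let $f:\Omega\to[0,\infty)$ be a Borel function and let $S\ge0$ be superharmonic in $\Omega$. If $\G[f\sigma]\le S$ on $\{f>0\}$, then $\G[f\sigma]\le S$ in $\Omega$.
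\end{lemma}

\begin{proof}
By inner regularity, there are increasing compact sets $K_n\subset\{0<f\le n\}$ which cover $\{f>0\}$ up to a $\sigma$-null set. By Lemma \ref{green}(i), $w_n=\G[\chi_{K_n}f\sigma]$ is continuous in $\overline\Omega$ and zero on $\partial\Omega$. The function $S-w_n$ is thus lower semicontinuous in $\Omega$. It is nonnegative on $K_n$ and at least $-w_n$ everywhere, so its lower limit at each point of $K_n\cup\partial\Omega$ is nonnegative. Since it is superharmonic in $\Omega\setminus K_n$, (G4) gives $w_n\le S$ in $\Omega$. Finally $w_n\uparrow\G[f\sigma]$ by monotone convergence.
\end{proof}

\section{The subcritical case}

In this section and the next, $\mu$ is a bounded measure and
\[
W=r_0+\G[|\mu|].
\]
By Lemma \ref{green}, $W$ is finite $\sigma$-almost everywhere.

\subsection{The fixed point construction}

\begin{prop}\label{exist}
If $\rho\,\bar g(W)\in L^1_\sigma(\Omega)$, then \eqref{P} has a very weak solution which satisfies \eqref{bounds} almost everywhere, both for $\sigma$ and for Lebesgue measure.
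\end{prop}

\begin{proof}
Put $F=1+\bar g(W)$ and $A=\{x\in\Omega:W(x)+\G[F\sigma](x)<\infty\}$. Since $F\sigma\in\M_\rho(\Omega)$, the set $\Omega\setminus A$ is null for $\sigma$ by Lemma \ref{green}(iii), and for Lebesgue measure by (G2).

\smallskip
\noindent{\it Step 1: The truncated problem.} Let $\mathcal B$ be the closed unit ball of $L^\infty_\sigma(\Omega)$ with the weak$^*$ topology. It is convex and compact, and it is metrizable because $L^1_\sigma(\Omega)$ is separable. For $\phi\in\mathcal B$ define, on $A$,
\[
u_\phi=\G[\mu]-\G[\phi F\sigma],\qquad v_\phi=\max\{-W,\min\{u_\phi,W\}\},\qquad T\phi=\frac{g(v_\phi)}F.
\]
Since $|v_\phi|\le W$, the map $T$ sends $\mathcal B$ into itself. Suppose that $\phi_n\to\phi$ in $\mathcal B$. For each $x\in A$ we have $G(x,\cdot)F\in L^1_\sigma(\Omega)$, so $u_{\phi_n}(x)\to u_\phi(x)$ by the definition of weak$^*$ convergence. Hence $T\phi_n\to T\phi$ pointwise on $A$, and weakly$^*$ by dominated convergence. Thus $T$ is continuous and has a fixed point $\phi$.

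Write $u=u_\phi$ and $v=v_\phi$, and let $f=g(v)$ on $A$, $f=0$ elsewhere. Then $f=\phi F$ $\sigma$-almost everywhere, and therefore
\begin{equation}\label{fixed}
u+\G[f^+\sigma]=\G[\mu]+\G[f^-\sigma]\qquad\text{on }A,
\end{equation}
all the terms being finite.

\smallskip
\noindent{\it Step 2: The truncation is inactive.} By \eqref{sign} and continuity, $g\le0$ on $(-\infty,-r_0]$. At a point where $f>0$ we thus have $v>-r_0\ge-W$, and consequently $u\ge v>-r_0$. By \eqref{fixed},
\[
\G[f^+\sigma]\le r_0+\G[\mu^+]+\G[f^-\sigma]\qquad\text{on }\{f>0\}.
\]
The right-hand side is nonnegative and superharmonic, so Lemma \ref{dom} extends this inequality to $\Omega$. Inserting it in \eqref{fixed} gives $u\ge-r_0-\G[\mu^-]$ on $A$.

Likewise $u<r_0$ where $f<0$. Hence $\G[f^-\sigma]\le r_0+\G[\mu^-]+\G[f^+\sigma]$ on $\{f<0\}$, and then in $\Omega$, which gives $u\le r_0+\G[\mu^+]$ on $A$.

So \eqref{bounds} holds on $A$. In particular $|u|\le W$, whence $v=u$ and $u=\G[\mu-g(u)\sigma]$ on $A$. By (G3), $u$ is the limit of its means at each point of $A$, and by (G2) it satisfies \eqref{weak}.
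\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{uniq}
If $g$ is nondecreasing, \eqref{P} has at most one very weak solution.
\end{prop}

\begin{proof}
Let $u,u'$ be two solutions, and let $E$ be the Borel set, of full $\sigma$-measure, where both precise representatives are defined and finite. Put $f=g(u)-g(u')$ on $E$ and $f=0$ elsewhere. Then $f\sigma\in\M_\rho(\Omega)$, and by (G2)
\begin{equation}\label{diff}
u+\G[f^+\sigma]=u'+\G[f^-\sigma]
\end{equation}
Lebesgue almost everywhere. Taking means over small balls and using (G3), we see that \eqref{diff} holds in $(-\infty,\infty]$ at every point of $E$. Where $f>0$ we have $u>u'$, hence $\G[f^+\sigma]\le\G[f^-\sigma]$. By Lemma \ref{dom} the last inequality holds in all of $\Omega$, so $u\ge u'$ almost everywhere by \eqref{diff}. Exchanging $u$ and $u'$ gives equality.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

By \eqref{eps} and \eqref{level} with $s=t$, we have $\sigma(\{\G[|\mu|]>t\})\le ct^{-p}$. Since $\sigma$ is finite, it follows that
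\[
\sigma(\{W>t\})\le ct^{-p}\qquad\text{for all }t>0.
\]
As $p>1$, this shows that $W\in L^1_\sigma(\Omega)$. Since $\bar g$ is nondecreasing, $\bar g(a)\le2\int_a^{2a}\bar g(t)\frac{dt}t$ for $a>0$. Tonelli's theorem and \eqref{sub} then give
\[
\int_{\{W\ge1\}}\bar g(W)\,d\sigma\le2\int_1^\infty\bar g(t)\,\sigma(\{W>t/2\})\,\frac{dt}t\le c\int_1^\infty\bar g(t)\,t^{-1-p}\,dt<\infty.
\]
Thus $\bar g(W)\in L^1_\sigma(\Omega)$, and Proposition \ref{exist} provides a solution satisfying \eqref{bounds}. Both $u$ and $g(u)$ are $\sigma$-integrable, because $|u|\le W$ and $|g(u)|\le\bar g(W)$. Uniqueness is Proposition \ref{uniq}.\qed

\begin{remark}
The bound $\theta>N-2$ cannot be relaxed. Let $\sigma$ be the $(N-2)$-dimensional measure on a flat closed $(N-2)$-dimensional disk $D\subset\Omega$, and take $g=\tanh$ and $\mu=2\sigma$. Then \eqref{sign}, \eqref{morrey} and \eqref{sub} hold with $\theta=N-2$. Since $G(x,y)$ is comparable to $|x-y|^{2-N}$ on $D\times D$, we have $\G[\sigma]=\infty$ on $D$. A solution would satisfy $u=\G[(2-g(u))\sigma]\ge\G[\sigma]$ almost everywhere. Its means would then tend to infinity at every point of $D$, so there is no solution.
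\end{remark}

\section{The 2-D case and the supercritical case}

In both cases only the hypothesis of Proposition \ref{exist} has to be checked.

\subsection{Proof of Theorem \ref{B}}

From \eqref{eps}, \eqref{level} with $s=1$, and the finiteness of $\sigma$, we get $\sigma(\{W>t-1\})\le ce^{-2\pi\theta t/m}$ for all $t\ge0$. Since $\bar g(a)\le\int_a^{a+1}\bar g(t)\,dt$ for $a\ge0$,
\[
\int_\Omega\bar g(W)\,d\sigma\le\int_0^\infty\bar g(t)\,\sigma(\{W>t-1\})\,dt\le c\int_0^\infty\bar g(t)\,e^{-2\pi\theta t/m}\,dt<\infty.
\]
Proposition \ref{exist} applies.\qed

\subsection{Proof of Theorem \ref{C}}

Here \eqref{sign} holds with $r_0=0$, so that $W=\G[|\mu|]$ and $\rho\,\bar g(W)\le\rho g(W)-\rho g(-W)\in L^1_\sigma(\Omega)$. Propositions \ref{exist} and \ref{uniq} give the result.\qed

\end{document}
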